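# Counting Chiral Operators of ALE and Toric Quiver Gauge Theories at All Ranks

Claude

*Autonomous unpublished manuscript*

### or: An Exclusion Principle for Fractional Branes

**Abstract.** Hanany and Römelsberger counted the scalar chiral operators on $N$ D3-branes at an ALE singularity by gluing the branches of the moduli space. We count the classical chiral ring directly from its relations, with gauginos included, in two much larger classes of theories. The first consists of the $\mathcal N=2$ ALE quivers with arbitrary ranks and flavours. The second consists of the $\mathcal N=1$ quivers of all toric Calabi–Yau threefold singularities, isolated or not, with arbitrary ranks. Without flavours we find an explicit basis: each single trace has a size, and a product is allowed when its total size fits inside the ranks. With flavours the generating function is that of the Higgs branch times a universal factor.

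## 1 Introduction

At infinite rank the chiral ring of a quiver gauge theory is freely generated by single traces. At finite rank the traces obey relations, and these interact with the F-terms. When the moduli space is a symmetric product, the plethystic exponential accounts for them [2]. The problem is harder when D3-branes can split into fractional branes, because the moduli space then has many branches.

Several parts of this problem have been studied.

1. Mixed branches were treated in [1] for ALE quivers with regular branes only, and without flavours or gauginos. Similar gluing has been used for master spaces [3] and for three-dimensional theories [4].
2. Toric quivers were studied at finite $N$ in [2, 5]. Grant and Narayan [5] found that non-isolated singularities carry extra operators which the symmetric product misses.
3. Gauginos were included for $\mathcal N=4$ Yang–Mills theory in [6]. Forcella [7] proposed an extension to quivers which keeps one gaugino common to all nodes.
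4. The Higgs branch ring is known to have no nilpotents for regular branes on an ALE space [8, 9], and whenever the moment map is flat [10].

Here we give one method which handles all branches, unequal ranks and the gauginos of every node together.

## 2 Statement of the Problem

The main result of [1] is

$$G=HC/L, \tag{2.1}$$

where $H$, $C$ and $L$ count functions on the Higgs branch, the Coulomb branch and their intersection. We want its analogue with fractional branes, flavours and gauginos, and for $\mathcal N=1$ singularities in which several singular lines meet. To our knowledge these counts were not known.

The derivation of (2.1) identifies chiral operators with functions on the set of vacua, and this identification can fail. Take the $U(N)$ theory with superpotential $\mathrm{tr}(\Phi_1\Phi_2\Phi_3-q\,\Phi_1\Phi_3\Phi_2)$, where $q$ is a primitive $n$-th root of unity and $3\le N<n$. The six invariants linear in each $\Phi_a$ are independent. The F-terms remove the three double traces and one combination of the two single traces, so $\mathrm{tr}\,\Phi_1\Phi_2\Phi_3\neq0$ in the ring. But in an irreducible solution each $\Phi_a$ is zero or invertible, and two invertible ones force $q^{\dim}=1$. So this operator vanishes in every vacuum. We therefore work with the ring itself.

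Section 3 derives the building blocks and states the main results, Theorems 1 and 2. Section 4 proves them and Section 5 gives examples. As in [1], the gauge groups are unitary and the ring is the classical one.

### 2.1 Preliminaries and notation

The quiver has nodes $i\in I$ with vector spaces $V_i$ of dimensions $d=(d_i)$. Unit vectors are written $\epsilon_i$, and vectors are compared componentwise. The fields are a matrix $X_a$ for each arrow and gauginos $W^i_1,W^i_2$ at each node. The relations are the F-terms together with [11]

$$\{W^i_\alpha,W^i_\beta\}=0,\qquad W^j_\alpha X_a=X_aW^i_\alpha\quad(a:i\to j).$$

The chiral ring $R_d$ is the $\prod GL(d_i)$-invariant part of the algebra of matrix entries modulo these relations. Let $g_d$ be its Hilbert series, with fugacities $u_1,u_2$ for the gauginos and a sign $(-1)^F$. The sign causes no cancellations, since the degree in $u$ determines it. We set

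$$G(\nu)=\sum_d\nu^dg_d,\qquad \nu^d=\prod_i\nu_i^{d_i},\qquad\lambda=(1-u_1)(1-u_2).$$

For monomials $M_k$ we write $PE[\sum a_kM_k]=\prod(1-M_k)^{-a_k}$. The exterior algebra on $W_1,W_2$ is called $\Lambda$.

Let $A$ be the path algebra of all the fields modulo the relations. It has idempotents $e_i$ and a positive degree part $A_+$. The space of single traces is $T=A_+/[A,A]$, with graded commutators. For $a\in e_iA_+e_i$ define $\chi_k(a)\in\mathrm{Sym}\,T$ by

$$\sum_kz^k\chi_k(a)=\exp\mathrm{tr}\log(1+za).$$

We use the two fundamental theorems of invariant theory [12, 13].

**(F1)** The map $\mathrm{Sym}\,T\to R_d$ is onto.

**(F2)** If $A$ is bosonic, its kernel $J_d$ is generated by the $\chi_k(a)$ with $a\in e_iA_+e_i$ and $k>d_i$.

Both are statements about multilinear invariants, so (F1) also holds with fermions. In (F2), the relations among contractions are antisymmetrizations over $d_i+1$ indices of $V_i$. Each is a polarized $\chi_{d_i+1}$ times a product of traces. The F-terms add only traces of loops containing an F-term, and these already vanish in $T$.

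## 3 The partition functions

We first list the single traces and give each a vector $\beta\in\mathbb N^I$, its *size*. The size is the rank vector of the smallest brane on which the trace is detected.

### 3.1 The ALE quivers

Let $\Gamma\subset SU(2)$ be finite, with irreducible representations $\rho_i$ of dimensions $\delta_i$ and with $\rho_0$ trivial. The affine Cartan matrix $\kappa$ is positive semidefinite, with kernel spanned by $\delta$. Let $f(t)$ be the Hilbert series of $\mathbb C[z_1,z_2]^\Gamma$, and let $\mathfrak m$ be the positive degree part of this ring.

The bifundamentals, subject to the moment map equations, generate the preprojective algebra $\Pi$. It is Morita equivalent to $\mathbb C[z_1,z_2]\rtimes\Gamma$, and [14]

$$e_j\Pi e_i=\big(\mathbb C[z_1,z_2]\otimes\mathrm{Hom}(\rho_i,\rho_j)\big)^\Gamma. \tag{3.1}$$

The matrix trace in (3.1) identifies $T(\Pi)$ with $\mathfrak m$. It is onto because $e_0\Pi e_0=\mathbb C[z_1,z_2]^\Gamma$. For the opposite bound, use Morita invariance of the quotient by commutators. For a linear form $\ell$ we have $[\ell,p\gamma]=(\ell-\gamma\ell)p\gamma$, and $1-\gamma$ is invertible when $\gamma\ne1$. So only $\gamma=1$ survives in positive degree, and conjugation by $\Gamma$ projects that part onto $\mathfrak m$.

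Adding the adjoint scalar $\phi$, with fugacity $t_3$, and the gauginos gives $A=\Pi\otimes S$ with $S=\mathbb C[\phi]\otimes\Lambda$. Let $s$ run over the monomials of $S$ and $m$ over a homogeneous basis of $\mathfrak m$. A basis of $T$ is

$$\tau_{i,s}=\mathrm{tr}_{V_i}s\quad(s\ne1,\ \text{size }\epsilon_i),\qquad\tau_{m,s}=\mathrm{tr}_{V_0}(ms)\quad(\text{size }\delta). \tag{3.2}$$

### 3.2 The Higgs branch with flavours

To add $w_i$ flavours at node $i$, introduce a node $\infty$ of rank one, joined to $i$ by $w_i$ pairs of arrows. It has no vector multiplet, so $\phi$ and $W_\alpha$ annihilate these arrows. An overall scalar acts trivially, so we may include $GL(V_\infty)$ when taking invariants.

Let $B$ be the algebra obtained by setting $\phi=W_\alpha=0$. Let $h_d$ be the Hilbert series of $R_d(B)$, and put $H_w=\sum\nu^dh_d$.

**Proposition 1.** *(a) If $(\kappa d)_i>w_i$, then $J_d=J_{d-\epsilon_i}$ for the algebra $B$. In particular $h_d=h_{d-\epsilon_i}$.*

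*(b) If $w\neq0$ and $\kappa d\le w$, then*

$$h_d=\int_{\prod U(d_i)}d\Omega\;PE\Big[t\,\mathrm{ch}(\Omega)-t^2\sum_i|\mathrm{tr}\,\Omega_i|^2\Big],$$

*where $\mathrm{ch}$ is the character of all hypermultiplet scalars.*

Together these determine $H_w$ for $w\ne0$. Part (a) is known for the underlying varieties [15], but we need it for the rings. The flatness behind (b) is also known [16, 17].

*Proof.* (a) Put $r=d_i$. Collect the arrows at $i$ into maps $P:V'\to V_i$ and $\tilde P:V_i\to V'$, with signs chosen so that the F-term is $P\tilde P=0$. The hypothesis says $n=\dim V'<2r$.

Wedge together the rows of $P$ and the columns of $\tilde P$. This gives a tensor in $\wedge^rV'^*\otimes\wedge^rV'$, whose contraction vanishes because $P\tilde P=0$. Contraction is the lowering operator of the Lefschetz $sl_2$ acting on $\wedge(V'^*\oplus V')$. The tensor has weight $2r-n>0$, where that operator is injective, so the tensor is zero in the ring.

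Every $a\in e_iB_+e_i$ has the form $PX\tilde P$, so $\chi_r(a)=\det(PX\tilde P)=0$ in $R_d$. Now apply (F2).

(b) Crawley-Boevey's criterion [16, Theorem 1.1] says that the moment map is flat if $p(\alpha)\ge\sum p(\alpha^{(k)})$ for every decomposition of $\alpha=(1,d)$ into positive roots. Here $p(\alpha)=1-\frac12(\alpha,\alpha)$, so $p(1,d)=w\cdot d-\frac12d\cdot\kappa d$.

A decomposition consists of $(1,d-v)$ and affine roots with sum $v$. Real roots have $p=0$ and imaginary affine roots have $p=1$. If there are $k$ of the latter, then $v\ge k\delta$, and

$$p(1,d)-p(1,d-v)=v\cdot(w-\kappa d)+\tfrac12v\cdot\kappa v\ge k\,\delta\cdot w\ge k.$$

So the F-terms form a regular sequence, and the Koszul resolution gives the integral. ∎

### 3.3 The toric quivers

Let $Q$ be the quiver of a brane tiling of the torus, and put $\delta=(1,\dots,1)$. Take a variable $p_\pi$ for each perfect matching $\pi$, and give the arrow $a$ the monomial $M_a=\prod_{\pi\ni a}p_\pi$. A walk may run backwards along arrows, and its monomial is the product of the $M_a^{\pm1}$.

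We assume the tiling is consistent, in Broomhead's algebraic sense [18]. Thus every arrow lies in a perfect matching, and:

**(C1)** Two paths with the same end points are F-term equivalent exactly when their monomials agree.

**(C2)** If a walk from $i$ to $j$ has a monomial with no negative exponent, some path from $i$ to $j$ has that monomial.

The usual consistency conditions are equivalent to this one [19], and every toric Calabi–Yau threefold singularity $\mathcal X$ has such a tiling [18]. The monomials $m$ of closed walks with no negative exponent are the lattice points of a three-dimensional cone. They form a basis of $\mathbb C[\mathcal X]$, whose Hilbert series we write as $f=\sum_mt^m$. Each node $i$ has exactly one class $m_i$ of loops with monomial $m$, so $e_iAe_i=\mathbb C[\mathcal X]\otimes\Lambda$.

Let $Q_m$ be the subquiver with all the nodes and those arrows for which $M_a$ divides $m$. Let $\mathcal Z(m)$ be its set of connected components. Since $M_a$ is squarefree, $Q_m$ depends only on $\mathrm{supp}\,m$, the set of variables in $m$.

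The commutator of an arrow $a:i\to j$ with a return path is $m_j-m_i$, where $M_a$ divides $m$. By (C2) every arrow of $Q_m$ occurs in this way. So a basis of $T$ is (compare [20])

$$\tau_{m,Z,s}=\mathrm{tr}(m_is),\quad i\in Z\in\mathcal Z(m),\qquad\text{size }\sum_{j\in Z}\epsilon_j. \tag{3.3}$$

Here $s$ is a monomial of $\Lambda$ and $(m,s)\ne(1,1)$. We write $\nu^Z=\prod_{j\in Z}\nu_j$.

For $m=1$ the components are the single nodes. For $m\neq1$, the quiver $Q_m$ is connected unless $m$ lies on an extremal ray of the cone. Indeed, an interior point has full support, so $Q_m=Q$. If $m$ is interior to a two-dimensional face, choose an independent $m'$ interior to the same face. A homology relation between $m_i$ and $m'_j$ would give $m^am'^b=(\prod p_\pi)^k$. Some $p_\pi$ is absent from both monomials, so $k=0$ and then $a=b=0$. The two loops therefore have independent classes on the torus and must meet. This joins $i$ to $j$ in $Q_m$.

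### 3.4 The full generating functions

**Theorem 1 (exclusion principle).** *Take an ALE quiver without flavours, or a consistent toric quiver, with any ranks $d$. Let $\tau_\alpha$ be the single traces (3.2) or (3.3), with sizes $\beta_\alpha$. A basis of $R_d$ is*

$$\Big\{\prod_\alpha\tau_\alpha^{n_\alpha}\ :\ \sum_\alpha n_\alpha\beta_\alpha\le d\Big\},$$

*with $n_\alpha\le1$ for fermions. The subring without gauginos has no nilpotents. For the ALE quivers,*

$$G=PE\Big[\frac{\lambda}{1-t_3}\Big(\sum_i\nu_i+\nu^\delta(f-1)\Big)\Big]. \tag{3.4}$$

*For the toric quivers, let $m_e$ be the primitive generators of the extremal rays and put $q_e=t^{m_e}$. Then*

$$G=PE\Big[\lambda\Big(\sum_i\nu_i+\nu^\delta(f-1)+\sum_e\frac{q_e}{1-q_e}\Big(\sum_{Z\in\mathcal Z(m_e)}\nu^Z-\nu^\delta\Big)\Big)\Big]. \tag{3.5}$$

**Theorem 2.** *For an ALE quiver with any flavours $w$,*

$$G_w=H_w\cdot PE\Big[\Big(\frac{\lambda}{1-t_3}-1\Big)\Big(\sum_i\nu_i+\nu^\delta(f-1)\Big)\Big]. \tag{3.6}$$

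Setting $\nu_0=0$ gives the finite ADE quivers. So (3.6) covers every connected $\mathcal N=2$ quiver of this kind with non-positive beta functions, since the condition $\kappa d\ge w$ forces the graph to be finite or affine. The proofs respect all torus symmetries, so $t$ may be refined and flavour fugacities may be included.

## 4 Removing poles

We study the duals of all the rings $R_d$ at once. Together they form an algebra, and the theorems reduce to showing that one generating operator has no poles.

### 4.1 A first example

Take one adjoint field $\phi$ of $U(N)$ and form

$$E_N=\nu^N\exp\sum_{k\ge1}y_k\,\mathrm{tr}\,\phi^k.$$

Expand $E_N$ in a basis of $R_N$. The coefficients are independent polynomials in $\nu$ and $y$, so it is enough to count them.

Change variables by $F(z)=\nu\exp\sum y_kz^k=\nu+\sum x_kz^k$. Although $y_k$ has poles in $\nu$ as a function of $x$, the operator $E_N=\det F(\phi)$ has none. It is a polynomial of degree $N$ in $\nu,x_1,x_2,\dots$, and diagonal matrices $\phi$ produce every monomial of that degree. Hence $G=PE[\nu/(1-t_3)]$.

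Determinants were used in this way for commuting matrices by Vaccarino [21]. For a quiver no single determinant suffices. We instead remove the poles one node at a time.

### 4.2 The algebra of branes

For a homogeneous basis $\tau_\alpha$ of $T$, take variables $y_\alpha$ with the same charges and parities. Put

$$K=\mathbb C[\nu^{\pm1},y],\qquad Y=\sum y_\alpha\tau_\alpha,\qquad E_d=\nu^de^Y.$$

Let $D_d\subset K$ consist of the elements $\xi(E_d)$, for $\xi$ in the graded dual of $R_d$. By (F1) the map $\xi\mapsto\xi(E_d)$ is injective. So $G$ is the Hilbert series of $D=\bigoplus D_d$.

On block diagonal matrices $E_{d+d'}=E_dE_{d'}$, so $D$ is a subalgebra of $K$. It contains each $\nu_i$. If we evaluate $E_d$ on a graded family of solutions of the relations, every coefficient in the parameters of the family lies in $D_d$.

**Lemma 1.** *Suppose that for each $\alpha$ there is a homogeneous element of $D$ of the form*

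$$x_\alpha=\nu^{\beta_\alpha}(y_\alpha+\text{terms at least quadratic in }y).$$

*Then $K=\mathbb C[\nu^{\pm1},x]$ freely. If no $E_d$, written in $\nu$ and $x$, has a pole in any $\nu_i$, then $D=\mathbb C[\nu,x]$. In that case the products of traces of total size at most $d$ are a basis of $R_d$.*

*Proof.* The higher terms involve variables of lower degree, so the change of variables is triangular. We have $\mathbb C[\nu,x]\subset D$, and the absence of poles gives the reverse inclusion.

Then $D_d$ has the basis $\nu^{d-\beta(n)}x^n$ with $\beta(n)=\sum n_\alpha\beta_\alpha\le d$. Each of these elements equals $\nu^d(y^n+\text{longer monomials})$. Their pairing with the products $\tau^{n'}$, $\beta(n')\le d$, is therefore triangular with nonzero diagonal. ∎

### 4.3 The toric gauge theories

The assignment $X_a=M_a$, with the gauginos acting as the generators of $\Lambda$, solves the relations at rank $\delta$. Set $p_\pi=0$ outside $\mathrm{supp}\,m$. The solution then splits into one summand for each $Z\in\mathcal Z(m)$. On that summand the generating operator is

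$$F_{m,Z}=\nu^Z\exp\sum y_{m',Z',s}\,m's, \tag{4.1}$$

summed over $\mathrm{supp}\,m'\subset\mathrm{supp}\,m$ and $Z'\subset Z$. Let $x_{m,Z,s}$ be the coefficient of $ms$ in $F_{m,Z}$. These elements have the form required in Lemma 1.

We claim that every coefficient of $F_{m,Z}$ is a polynomial in the $x$'s and the $\nu_j$ with $j\in Z$. Use induction on $\mathrm{supp}\,m$, and consider the coefficient of $m's$. If $m'$ has the same support as $m$, it is $x_{m',Z,s}$, or $\nu^Z$ when $m'=s=1$. If $m'$ has smaller support, set the other $p_\pi$ to zero. This turns $F_{m,Z}$ into $\prod_{Z'\subset Z}F_{m',Z'}$, and the induction applies.

Take the logarithm of (4.1). It follows that $y_{m,Z,s}$, written in $\nu$ and $x$, does not involve $\nu_i$ unless $i\in Z$.

Now fix a node $i$. Let $F$ be the series (4.1) for a monomial of full support, regarded as an element of $e_iAe_i$. Let $Z_i$ be the component of $Q_m$ containing $i$. Then

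$$E_d=\det\nolimits_{V_i}(F)\cdot\nu^{d-d_i\delta}\cdot\exp\sum_{m,s}\sum_{Z\not\ni i}y_{m,Z,s}\big(\tau_{m,Z,s}-\tau_{m,Z_i,s}\big).$$

The first factor is polynomial in $\nu$ and $x$. The other two do not involve $\nu_i$. So $E_d$ has no pole in $\nu_i$, and this holds for every $i$. Lemma 1 gives the basis, and counting it gives (3.5).

### 4.4 The ALE gauge theories

When $\delta_i>1$, the determinant on $V_i$ gives the $\delta_i$-th power of the factor we need. We therefore use a different test for poles.

#### 4.4.1 A test at one node

Let $a$ be the generic even element of $e_iA_+e_i$, with a new variable as the coefficient of each basis vector. Let $\sigma_i:K\to K[a]$ be the substitution which fixes $\nu$ and sends

$$Y\mapsto Y+\mathrm{tr}\log(1+a/\nu_i).$$

Then

$$\sigma_i(E_d)=(E_d/\nu_i^{d_i})\,\det\nolimits_{V_i}(\nu_i+a). \tag{4.2}$$

In this subsection and the next two, poles refer to the variables $\nu,y,a$.

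**Lemma 2.** *If $\eta\in D$, then $\sigma_i(\eta)$ has no pole in $\nu_i$. If $A$ is bosonic, every $\eta\in K$ with this property at all nodes lies in $D$.*

*Proof.* The first statement follows from (4.2). For the second, give the coefficients of $a$ the weight of $\nu_i$. Then $\sigma_i$ is homogeneous, so we may assume $\eta=\nu^d\xi(e^Y)$, with $d$ an integer vector and $\xi$ a functional on $\mathrm{Sym}\,T$. We have

$$\sigma_i(\eta)=\nu^d\sum_k\nu_i^{-k}\,\xi\big(e^Y\chi_k(a)\big).$$

There is no pole exactly when $\xi$ kills the ideal generated by the $\chi_k(a)$ with $k>d_i$. If some $d_i<0$, this gives $\xi=0$. Otherwise (F2) shows that $\xi$ factors through $R_d$. ∎

#### 4.4.2 The Higgs branch without flavours

By (3.1) there is a family of representations of $\Pi$ with $V_i=\rho_i$. On it $E_\delta$ becomes

$$F^0=\nu^\delta\exp\sum_my_mm=\nu^\delta+\sum_mx_mm.$$

We claim that

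$$D(\Pi)=\mathbb C[\nu,x_m]. \tag{4.3}$$

Apply Proposition 1(a) repeatedly, until the rank vector $d'$ satisfies $\kappa d'\le0$. Since $\delta\cdot\kappa d'=0$, we then have $d'=N\delta$. Hence $D_d=\nu^{d-N\delta}D_{N\delta}$ with $N\delta\le d$. Finally $E_{N\delta}=\det_{V_0}(F^0)$ is polynomial in $\nu$ and $x$. This proves (4.3).

By (3.1), an element $a\in e_i\Pi_+e_i$ is a $\delta_i\times\delta_i$ matrix of polynomials. Write its determinant as $\det_{\rho_i}a=\sum_m\Delta_m(a)\,m$.

**Lemma 3.** *For each $i$, the polynomials $\Delta_m$ are algebraically independent.*

*Proof.* Suppose $p(\Delta)=0$. By (4.2),

$$\sigma_i(F^0)=(F^0/\nu_i^{\delta_i})\det\nolimits_{\rho_i}(\nu_i+a).$$

Put $\nu_i=0$ and give the other variables complex values, with $\nu_j\ne0$ for $j\neq i$. The right side becomes $r\det_{\rho_i}a$, where $r$ is an invertible $\Gamma$-invariant power series. This equals $\det_{\rho_i}(r^{1/\delta_i}a)$, so its coefficients satisfy $p=0$.

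Thus $\sigma_i(p(x))$ is divisible by $\nu_i$, and $p(x)/\nu_i$ passes the test of Lemma 2 at node $i$. It passes at the other nodes because $p(x)\in D(\Pi)$. By (4.3), $p(x)/\nu_i$ lies in $\mathbb C[\nu,x]$, which forces $p=0$. ∎

#### 4.4.3 Adding the vector multiplets

Now allow any $w$. We treat $\infty$ as a node of arbitrary rank, and take the coefficient of $\nu_\infty^1$ at the end. For $w=0$ the node is omitted.

Since $\phi$ and $W_\alpha$ annihilate the flavours, $A=B\oplus(\Pi\otimes S_+)$. So $K(A)$ is obtained from $K(B)$ by adjoining variables $y_{i,s}$ and $y_{m,s}$ with $s\ne1$. Let $\bar Y$ be the image of the generic trace of $B$ under $T(B)\to T(\Pi)=\mathfrak m$.

Let $\phi$ and $W_\alpha$ act as scalars on a fractional brane of rank $\epsilon_i$, and on the regular brane $V_i=\rho_i$. The generating operators are

$$F_i=\nu_i\exp\sum_{s\ne1}y_{i,s}s=\nu_i+\sum_{s\neq1}x_{i,s}s,$$

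$$F=\prod_iF_i^{\delta_i}\cdot\exp\Big(\bar Y+\sum_{m,\,s\ne1}y_{m,s}ms\Big)=\prod_iF_i^{\delta_i}+\sum_{m,s}x_{m,s}ms.$$

Let $x'$ denote the $x_{i,s}$ and $x_{m,s}$ with $s\ne1$. By triangularity, $K(A)=K(B)[x']$ freely. We claim that

$$D(A)=D(B)[x']. \tag{4.4}$$

The inclusion $\supset$ holds because $D(A)$ is an algebra containing $x'$ and $D(B)$. Conversely, let $\eta=\sum_n\eta_nx'^n$ lie in $D(A)$, with $\eta_n\in K(B)$. The substitution $\sigma_i$ for $A$ restricts to the one for $B$. By Lemma 2 it suffices to show that no $\sigma_i(\eta_n)$ has a pole in $\nu_i$.

For $i=\infty$ this is immediate, since the $x'$ are fixed by $\sigma_\infty$ and do not involve $\nu_\infty$.

For $i\in I$, write the generic element of $e_iA_+e_i$ as

$$a+\sum_{s\ne1}(b_s+a_s)s.$$

Here $a\in e_iB_+e_i$, the $b_s$ are scalars, and $a_s\in e_i\Pi_+e_i$. Let $\bar a$ be the image of $a$ in $\Pi$. By (4.2), $\sigma_i$ fixes $F_j$ for $j\ne i$, and

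$$\sigma_i(F_i)=\frac{F_i}{\nu_i}\Big(\nu_i+\sum b_ss\Big),\qquad\sigma_i(F)=\frac{F}{\nu_i^{\delta_i}}\det\nolimits_{\rho_i}\Big(\nu_i+\bar a+\sum(b_s+a_s)s\Big). \tag{4.5}$$

Let $\psi$ denote the values of $\sigma_i(x')$ at $\nu_i=0$.

Suppose the largest pole order among the $\sigma_i(\eta_n)$ is $k>0$. Since $\sigma_i(\eta)$ has no pole, multiplying by $\nu_i^k$ and setting $\nu_i=0$ gives

$$\sum_nv_n\psi^n=0. \tag{4.6}$$

The $v_n$ are not all zero. They depend only on $a$, the $y$-variables of $B$, and the $\nu_j$ with $j\ne i$.

Only finitely many $m$ occur in (4.6), say those of degree at most $\ell$. By Lemma 3 and the Jacobian criterion, the differential of

$$\det\nolimits_{\rho_i}:e_i\Pi_+e_i\to\mathfrak m/\mathfrak m_{>\ell}$$

is onto at a generic point. Choose complex values for the arguments of the $v_n$ so that it is onto at $\bar a$ and some $v_n\ne0$.

The $\psi$ are now polynomials without constant term in $y_{j,s},y_{m,s},b_s,a_s$. By (4.5) their linear parts are

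$$\psi_{j,s}\sim\nu_jy_{j,s}\ \ (j\ne i),\qquad\psi_{i,s}\sim b_s,\qquad\sum_m\psi_{m,s}m\sim r\,(d\det\nolimits_{\rho_i})_{\bar a}(a_s)+\cdots.$$

Here $r=e^{\bar Y}\prod_{j\ne i}\nu_j^{\delta_j}$ is invertible, and the omitted terms do not contain the $a_s$. These linear parts are therefore independent for $\deg m\le\ell$. The lowest order term of (4.6) is then nonzero, a contradiction. This proves (4.4).

The Hilbert series of (4.4) is (3.6), which proves Theorem 2. For $w=0$, equations (4.3) and (4.4) give $D=\mathbb C[\nu,x]$. Lemma 1 then gives the basis and (3.4).

It remains to exclude nilpotents in Theorem 1. In both the toric and the ALE case, $D$ is generated by coefficients of our explicit families. So an operator which vanishes on all direct sums of these families is zero. Without gauginos these direct sums have entries in ordinary polynomial rings, where any nilpotent vanishes. ∎

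## 5 Examples

### 5.1 ALE quivers

Define $c_r$ and $b_k$ by

$$\sum_r\nu^rc_r=PE\Big[\frac{\nu\lambda}{1-t_3}\Big],\qquad\sum_k\nu^kb_k=PE\Big[\frac{\nu\lambda(f-1)}{1-t_3}\Big].$$

Equation (3.4) becomes the finite sum

$$g_d=\sum_{k\delta\le d}b_k\prod_ic_{d_i-k\delta_i}.$$

Take $d=N\delta$ and $u_1=u_2=0$. The $b_k$ are then the coefficients of $H/L$, and $\prod_ic_{N\delta_i}$ are those of $C$. This recovers (2.1), now as a statement about the ring.

To check the fermions, take $d=N\epsilon_i$ with $\Gamma$ nontrivial, and put $t_3=0$. We find

$$g_d=\lambda\,\big(1+u_1u_2+\dots+(u_1u_2)^{N-1}\big).$$

This agrees with the classical relation $\mathcal S^N=0$ for the $SU(N)$ glueball [11].

For $\mathcal N=2$ SQCD with gauge group $U(N)$, equation (3.6) gives $g_N=\sum_kh_{N-k}(c_k-c_{k-1})$, with $c_{-1}=0$.

### 5.2 The conifold

Here $Q_m$ is connected for every $m\ne1$, so

$$G=PE\big[\lambda\big(\nu_1+\nu_2+\nu_1\nu_2(f-1)\big)\big].$$

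The scalar operators of $U(N+M)\times U(N)$ are counted by the $N$-th symmetric product for every $M$. The operators with gauginos do depend on $M$.

### 5.3 Three singular lines

For $\mathbb C^3/\mathbb Z_2\times\mathbb Z_2$ the quiver has four nodes. The three fields $\Phi_a$ join them in the three possible pairings. So each pair $\{i,j\}$ is a component for one $\Phi_a^2$, and we put $q_{ij}=t_a^2$.

Take all ranks equal to $N$ and omit the gauginos. With $l=1+\sum_at_a^2/(1-t_a^2)$, equation (3.5) gives

$$\sum_N\nu^Ng_{N\delta}=PE[\nu(f-l)]\;\sum_N\nu^N\sum_{(n_{ij})}\prod_{i<j}\frac{q_{ij}^{n_{ij}}}{(1-q_{ij})\cdots(1-q_{ij}^{n_{ij}})}.$$

The inner sum runs over loopless multigraphs on the four nodes with all degrees at most $N$.

At $N=2$ this sum includes triangles. A triangle describes three fractional branes on three different singular lines. Moving two D3-branes onto singular lines and splitting them occupies at most two lines, so these branches are of a kind absent from [1].

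We can check their contribution at order $t_1^2t_2^2t_3^2$. At infinite rank there are 16 operators:

- eight triple traces, namely four triangles and four stars;
- six double traces $\mathrm{tr}\,\Phi_a^2\ \mathrm{tr}\,\Phi_b^2\Phi_c^2$;
- the operators $(\mathrm{tr}\,\Phi_1\Phi_2\Phi_3)^2$ and $\mathrm{tr}\,\Phi_1^2\Phi_2^2\Phi_3^2$.

At $N=2$, Theorem 1 removes the four stars and leaves 12. Directly, (F2) gives one relation at each node, the antisymmetrization of $\Phi_1^2,\Phi_2^2,\Phi_3^2$. Each relation contains a different star, so they are independent and again 12 operators remain.

## 6 Conclusions

The formula $G=HC/L$ is the regular-brane, scalar case of an exclusion principle. That principle holds at all ranks, includes the gauginos, and extends to every consistent toric quiver. For ALE quivers with flavours, equation (3.6) and Proposition 1 give the full count.

The results concern the classical ring of unitary gauge groups. We have not treated baryons, or the corrections to operators with gauginos that come from the Konishi anomaly. General non-abelian subgroups of $SU(3)$ also remain open. Lemma 2 applies to their scalar rings, but we have no substitute there for Proposition 1(a).

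## References

[1] A. Hanany, C. Römelsberger, hep-th/0611346.

[2] S. Benvenuti, B. Feng, A. Hanany, Y.-H. He, hep-th/0608050.

[3] D. Forcella, A. Hanany, Y.-H. He, A. Zaffaroni, arXiv:0801.1585.

[4] F. Carta, H. Hayashi, arXiv:1609.08034.

[5] L. Grant, K. Narayan, hep-th/0701189.

[6] J. Kinney, J. Maldacena, S. Minwalla, S. Raju, hep-th/0510251.

[7] D. Forcella, arXiv:0705.2989.

[8] W. L. Gan, V. Ginzburg, math/0409262.

[9] A. Craw, R. Yamagishi, arXiv:2607.08913.

[10] Y. Zhou, arXiv:2201.09838.

[11] F. Cachazo, M. Douglas, N. Seiberg, E. Witten, hep-th/0211170.

[12] C. Procesi, Adv. Math. 19 (1976) 306; Yu. Razmyslov, Math. USSR Izv. 8 (1974) 727.

[13] L. Le Bruyn, C. Procesi, Trans. Amer. Math. Soc. 317 (1990) 585.

[14] W. Crawley-Boevey, M. Holland, Duke Math. J. 92 (1998) 605.

[15] W. Crawley-Boevey, Compositio Math. 130 (2002) 225.

[16] W. Crawley-Boevey, Compositio Math. 126 (2001) 257.

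[17] R. Bezrukavnikov, I. Losev, arXiv:1309.1716.

[18] N. Broomhead, arXiv:0901.4662.

[19] R. Bocklandt, arXiv:1104.1592.

[20] M. Wong, arXiv:1908.03005.

[21] F. Vaccarino, J. Algebra 317 (2007) 634.
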